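\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\Lt}{\widetilde L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
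\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Homogeneous integrability of $G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C10 (Primary), 53D10, 17B66, 58H05}

\begin{document}

\begin{abstract}
A homogeneous $G$-structure can be integrable in two senses: it may admit flat charts, or flat charts that are also adapted to the action of $\R^\times$. Tortorella, Vitagliano and Yudilevich proved that the two notions agree for contact structures and in two further examples, and left the general case open. We determine all Lie subgroups $G\subset\GL_m(\R)$ for which they agree in every degree. This happens exactly when differentiation along each non-zero vector maps the second prolongation of the Lie algebra of $G$ onto the first, or when this Lie algebra is the Euclidean conformal algebra in even dimension. For completely reducible groups the answer is the same in each single degree, whereas in general it can depend on Diophantine properties of the degree.
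\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many normal form theorems of differential geometry assert that some $G$-structure has flat charts. This is true of the theorems of Darboux, Frobenius and Newlander--Nirenberg, and of Riemann's theorem on flat metrics. If a group acts compatibly with the structure, one would like flat charts in which the action is simple as well. Contact geometry gives the basic instance: Darboux coordinates on a contact manifold lift to Darboux coordinates on its symplectization in which $\R^\times$ acts linearly.

Tortorella, Vitagliano and Yudilevich \cite{TVY} built a general theory on this example (see \cite{PSV} for a recent survey). They consider $G$-structures on $\Lt=L^*\setminus\{0\}$, with $L\to M$ a line bundle, that are invariant under $\R^\times$ up to a twist. The twist is recorded by a homomorphism $\alpha:\R^\times\to N(G)/G$, called the \emph{degree}. Such a \emph{homogeneous $G$-structure} is \emph{integrable} if it has flat charts, and \emph{homogeneous integrable} if it has flat charts in which the Euler vector field is affine.

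\subsection*{Two Notions of Integrability}

The main theorem of \cite{TVY} (Theorem 5.2 there) concerns the symplectic group with the identity map as degree. It states that the two notions of integrability are equivalent in this case, and that both characterize contact structures. The same equivalence is obtained there for the symplectic and complex groups in trivial degree, the latter by means of \cite{SV}, and for the orthogonal group in one degree when a certain $1$-form vanishes. Each case has a proof of its own. Whether the equivalence holds in general, or even for the orthogonal group, is left open in \cite[Remarks 4.2 and 6.9]{TVY}.

Since then, Grabowska and Grabowski \cite{GG} have proved a homogeneous symplectic Darboux theorem for arbitrary real weights, and Grabowski and L\'opez-Gord\'on \cite{GL} have treated homogeneous Pfaffian forms. These results also deal with particular structures. We know of no earlier result for general structure groups.

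\subsection*{The Criterion}

In this paper we settle the question for every Lie subgroup $G\subset\GL_m(\R)$. Let $\fg^{(1)}$ and $\fg^{(2)}$ be the first two prolongations of its Lie algebra $\fg$. Our main result, Theorem \ref{thm:main}, says that \emph{integrability implies homogeneous integrability for all homogeneous $G$-structures if and only if either
\begin{equation}\label{eq:criterion}
\partial_v\,\fg^{(2)}=\fg^{(1)}\qquad\text{for all } v\in\R^m\setminus\{0\},
\end{equation}
or $m\geq4$ is even and $\fg$ is conjugate to $\co_m=\mathfrak{so}_m\oplus\R\I$.} For all other groups there is a counterexample of trivial degree. We also list the Lie algebras with $\fg^{(1)}\neq0$ that satisfy \eqref{eq:criterion}, in terms of their first prolongation. The group is not assumed to be closed, connected or irreducible, and all structures are of class $C^\infty$.

Condition \eqref{eq:criterion} holds for all the groups considered in \cite{TVY}, so their equivalences extend to every degree, and the extra hypothesis in the orthogonal case can be dropped. It fails, for example, for the structure group of a foliation. The conformal exception has a topological cause: every vector field on an even-dimensional sphere has a zero.

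One can also fix the degree. For completely reducible groups this does not change the answer (Theorem \ref{thm:reductive}). For other groups no algebraic condition on the degree can be expected: we exhibit a unipotent group and a line of degrees on which the implication is equivalent to a Diophantine condition (Theorem \ref{thm:diophantine}).

The algebraic part of the proof rests on the classification of irreducible linear Lie algebras with non-zero prolongation, due to Cartan, Matsushima and Kobayashi--Nagano \cite{Cartan,Matsushima,KN}. The analytic part uses Moser's path method \cite{Moser65} and a Newton iteration of Kolmogorov--Moser type \cite{Moser66}. The iteration is needed because some of the groups that satisfy \eqref{eq:criterion} lead to functions that are holomorphic in some variables and only smooth in the others.

\subsection*{Outline of the Paper}

Section \ref{sec:euler} turns the question into a normal form problem for one vector field. Section \ref{sec:prol} contains the algebra and Section \ref{sec:flow} the analysis. The main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:examples} we return to the orthogonal group and then study the dependence on the degree.

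\section{The Euler Vector Field in a Flat Chart}\label{sec:euler}

Let $V=\R^m$, and let $G\subset\GL(V)$ be a Lie subgroup with Lie algebra $\fg$ and normalizer $N(G)$. We view vector fields on $V$ as maps to $V$, and write $DX$ for the Jacobian matrix of $X$. Thus $[X,Y]=DY\cdot X-DX\cdot Y$, and $[v,Y]=\partial_vY$ for a constant field $v$. A \textbf{$G$-map} is a local diffeomorphism of $V$ whose Jacobian takes values in $G$. The flow of a (possibly time-dependent) vector field with Jacobian in $\fg$ consists of $G$-maps.

We recall the definitions of \cite[Sections 3 and 4]{TVY}. Let $L\to M$ be a line bundle with $\dim M=m-1$. Denote by $h_r$ the multiplication by $r\in\R^\times$ on $\Lt$, and by $\cE$ the Euler vector field, which generates this action and has no zeros. A frame $\sigma$ of $\Lt$, defined on the preimage of an open subset of $M$, is \textbf{homogeneous} if
\begin{equation}\label{eq:frame}
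\sigma(r\epsilon)=(h_r)_*\circ\sigma(\epsilon)\circ A(r)^{-1}
\end{equation}
for some Lie group homomorphism $A:\R^\times\to\GL(V)$. Given $A$, the values of $\sigma$ along a local section of $\Lt\to M$ can be prescribed freely.

By a \textbf{degree} we mean a homomorphism $\alpha:\R^\times\to N(G)/G$ that has a \textbf{lift}, that is, one induced by a smooth homomorphism $A$ with values in $N(G)$. No other homomorphisms occur in the theory. A $G$-structure $S$ on $\Lt$ is \textbf{$\alpha$-homogeneous} if, locally over $M$, it has sections satisfying \eqref{eq:frame} with $A$ a lift of $\alpha$. In this case, for every lift $A$,
\begin{equation}\label{eq:invariance}
(h_r)_*S=S\cdot A(r).
\end{equation}
The matrix $B=A'(1)$ normalizes $\fg$, and we call it a \textbf{generator} of $\alpha$.

A chart $\chi$ is \textbf{flat} if its coordinate frame $\sigma_\chi$ takes values in $S$, and \textbf{homogeneous} if $\sigma_\chi$ agrees locally with a homogeneous frame. The structure is \textbf{integrable} if $\Lt$ is covered by flat charts, and \textbf{homogeneous integrable} if it is covered by charts that are both flat and homogeneous.

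A chart is homogeneous exactly when $\cE$ is locally affine in it (compare \cite[Proposition 4.3]{TVY}). Indeed, for $\sigma_\chi$ and $r$ near $1$, equation \eqref{eq:frame} reads $Dh_r=A(r)$, so that $D\cE$ is constant. Conversely, if $D\cE=P$ is constant, then $\sigma_\chi$ agrees locally with a homogeneous frame for which $A(r)=|r|^P$.

\begin{definition}
A germ of vector field $X$ at $0\in V$ is \textbf{$G$-affine} if $\varphi_*X$ is affine for some germ of $G$-map $\varphi$ at $0$.
\end{definition}

After composing with an affine $G$-map, we may assume that $\varphi$ is \textbf{normalized}: $\varphi(0)=0$ and $D\varphi(0)=\I$. Then $D\varphi$ takes values in the identity component of $G$.

\begin{proposition}\label{prop:reduction}
Let $\alpha$ be a degree with generator $B$. The following conditions are equivalent:
\begin{enumerate}
\item every integrable $\alpha$-homogeneous $G$-structure is homogeneous integrable,
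\item every germ $X$ with $X(0)\neq0$ and $DX\in B+\fg$ is $G$-affine.
\end{enumerate}
\end{proposition}

\begin{proof}
In a flat chart, \eqref{eq:invariance} says that $Dh_r\in A(r)G$. Differentiating at $r=1$ gives $D\cE\in B+\fg$. Hence (2) implies (1).

Conversely, let $X$ be as in (2), with flow $\theta_s$. The matrix $e^{-sB}D\theta_s$ solves a linear differential equation with coefficient $e^{-sB}(DX\circ\theta_s-B)e^{sB}\in\fg$, so $D\theta_s\in e^{sB}G=Ge^{sB}$. Let $M\ni0$ be a small disc of codimension one transverse to $X$, and let $\Lt=M\times\R^\times$. Near $M\times\{1\}$, the map $\chi(y,r)=\theta_{\log r}(y)$ is a chart with $\chi_*\cE=X$. Let $\sigma$ satisfy \eqref{eq:frame} and agree with $\sigma_\chi$ on $M\times\{1\}$. Then $S=\sigma G$ is $\alpha$-homogeneous. In the chart $\chi$, the frame $\sigma(y,e^s)$ is the matrix $D\theta_s(y)e^{-sB}\in G$, so $\chi$ is flat. By \eqref{eq:invariance}, the charts $A(r)\circ\chi\circ h_r^{-1}$ are flat too, and $S$ is integrable. Since any two flat charts differ by a $G$-map, (1) implies that $X$ is $G$-affine.
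\end{proof}

\begin{example}
Let $G\subset\GL_2(\R)$ be the diagonal group, and let $X=\partial_x+y^2\partial_y$. A $G$-map changes $x$ and $y$ separately, and no change of $y$ makes $y^2\partial_y$ affine near $0$. So integrability does not always imply homogeneous integrability.
\end{example}

\section{Prolongations}\label{sec:prol}

The $k$-th \textbf{prolongation} $\fg^{(k)}$ is the space of vector fields $Y$ on $V$ that are homogeneous polynomials of degree $k+1$ and satisfy $DY\in\fg$. A cubic field lies in $\fg^{(2)}$ exactly when its partial derivatives lie in $\fg^{(1)}$. By polarization, $\fg^{(1)}$ is also the space of symmetric bilinear maps $\Gamma:V\times V\to V$ with $\Gamma(x,\cdot)\in\fg$ for all $x$. We use the following classical result.

\begin{theorem}[\cite{Cartan,Matsushima,KN}; see also \cite{SS}]\label{thm:classical}
Let $\fk\subset\gl(W)$ be a Lie algebra acting irreducibly on a real vector space $W$, with $\fk^{(1)}\neq0$. Then one of the following holds:
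\begin{enumerate}
\item[(i)] $\fk^{(2)}=0$, and the graded Lie algebra $\fs=W\oplus\fk\oplus\fk^{(1)}$ is simple;
\item[(ii)] $W$ is a vector space over $\K=\R$ or $\C$, and $\fk_0\subset\fk\subset\fk_0+\K\I$, where $\fk_0$ is $\gl_\K(W)$, or $\mathfrak{sl}_\K(W)$ with $\dim_\K W\geq2$, or $\mathfrak{sp}_\K(W)$ with $\dim_\K W\geq4$.
\end{enumerate}
\end{theorem}

In case (i), a matrix that normalizes $\fk$ induces a derivation of $\fs$ of degree zero, which is inner. Hence $\fk$ is its own normalizer, and in particular $\I\in\fk$.

In case (ii), the commutant of $\fk_0$ in $\operatorname{End}_\R(W)$ is $\K\I$, and its normalizer is $\fk_0+\K\I$. We take $\fk_0=\fk$ whenever $\fk=\gl_\K(W)$. Otherwise, $\fk_0$ is the stabilizer in $\gl_\K(W)$ of a $\K$-multilinear volume form or symplectic form, which we denote by $\Omega$. A vector field $Y$ on $W$ with $DY\in\fk$ then satisfies
\begin{equation}\label{eq:constant}
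\cL_Y\Omega=c\,\Omega\qquad\text{with $c$ constant}.
\end{equation}
Indeed, for a volume form the function $c$ is either zero or holomorphic with values in a real line, and for a symplectic form $dc\wedge\Omega=0$. Consequently $\fk^{(1)}=\fk_0^{(1)}$.

\begin{definition}\label{def:darboux}
Let $V=W\oplus U$, with $W\neq0$, $\K$ and $\fk_0$ as in Theorem \ref{thm:classical}(ii). Let $E\subset\Hom_\R(U,\K)$ be a $\K$-subspace that separates the points of $U$. We call
\[
\fd=\left\{\begin{pmatrix}P&\ell\\0&0\end{pmatrix}:\ P\in\fk_0,\ \ \ell\in E\otimes_\K W\subset\Hom_\R(U,W)\right\}\subset\gl(V)
\]
a \textbf{Darboux algebra}. The case $U=0$ is allowed.
\end{definition}

Let us describe the vector fields with Jacobian in $\fd$. Put $F=\Hom_\K(W,\K)\oplus E$, a subspace of $\Hom_\R(V,\K)$, and call a smooth $\K$-valued function $f$ \textbf{admissible} if $df$ takes values in $F$. For $\K=\R$ every smooth function is admissible. For $\K=\C$ we have $F+\overline F=\Hom_\R(V,\C)$, because $F$ separates points. Choose a real basis $t$ of $F\cap\overline F$ and complete it to a basis $(z,t)$ of $F$. This identifies $V$ with $\C^p\times\R^q$, and the admissible functions are the smooth functions that are holomorphic in $z$. We include the real case by putting $p=0$.

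We call the translates of $W$ \textbf{leaves}, and write $d_W$ for the differential along them. A $W$-valued field $Y$ satisfies $DY\in\fd$ if and only if its components are admissible and, when $\fk_0\neq\gl_\K(W)$, also $d_W\,i_Y\Omega=0$. The radial homotopy formula in $W$ preserves admissibility. So, near $0$, the last condition means that
\begin{equation}\label{eq:potential}
i_Y\Omega=d_W\kappa
\end{equation}
for a $\K$-multilinear form $\kappa$ along the leaves with admissible coefficients. Conversely, every such $\kappa$ of degree $\deg\Omega-2$ determines a field $Y$ through \eqref{eq:potential}.

\begin{lemma}\label{lem:darboux}
Suppose that $\fg^{(1)}=\fd^{(1)}$ for a Darboux algebra $\fd$. Then $\fd\subset\fg$, every matrix that normalizes $\fg$ normalizes $\fd$, and $\fg$ satisfies \eqref{eq:criterion}.
\end{lemma}

\begin{proof}
The $\K$-vector space $\fd$ is spanned by its elements of the form $\xi\otimes w$, with $\xi\in F$ and $w\in W$. For each of them $\xi^2w\in\fd^{(1)}$. Hence $\fd$ is the span of the matrices $DY(x)$ with $Y\in\fg^{(1)}$ and $x\in V$, which gives the first two claims.

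Let $v\neq0$. The admissible polynomials are the polynomials in a basis of $F$, and some element of $F$ does not vanish on $v$. So $\partial_v$ is surjective on admissible polynomials. Apply this to the components of $Y\in\fd^{(1)}$ if $\fk_0=\gl_\K(W)$, and to those of a cubic $\kappa$ in \eqref{eq:potential} otherwise. We get $Y\in\partial_v\fd^{(2)}=\partial_v\fg^{(2)}$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $\fk$ be an ideal of an irreducible Lie algebra $\mathfrak h\subset\gl(W)$. If $\fk^{(1)}\neq0$, then $\fk$ is irreducible.
\end{lemma}

\begin{proof}
As $\mathfrak h$ is reductive, it is the sum of $\fk$ and a commuting ideal. Each isotypic component of the $\fk$-module $W$ is therefore $\mathfrak h$-invariant, and $W=W_1\oplus\dots\oplus W_l$ is a sum of isomorphic irreducible $\fk$-modules. For $\Gamma\in\fk^{(1)}$ and $i\neq j$, symmetry gives $\Gamma(W_i,W_j)\subset W_i\cap W_j=0$. If $l\geq2$ and $w\in W_i$, then $\Gamma(w,\cdot)\in\fk$ vanishes on one summand, hence on all of them. This forces $\Gamma=0$, so $l=1$.
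\end{proof}

The next proposition is the algebraic core of the paper. Its hypothesis will arise when we try to remove the quadratic term from the vector field $v-Z$.

\begin{proposition}\label{prop:algebra}
Suppose that for all $v\in V\setminus\{0\}$ and $Z\in\fg^{(1)}$ there are $Y\in\fg^{(1)}$ and $T\in\fg^{(2)}$ with
\begin{equation}\label{eq:quadratic}
Z=[Y,[Y,v]]+[v,T].
\end{equation}
Then $\fg^{(1)}=0$, or $\fg^{(1)}=\fd^{(1)}$ for a Darboux algebra $\fd$, or $\fg$ is conjugate to $\co_m$ with $m\geq3$.
\end{proposition}

\begin{proof}
Assume that $\fg^{(1)}\neq0$, and let $W$ be the span of the values of its elements. This subspace is $\fg$-invariant, since $\fg$ acts on $\fg^{(1)}$. The elements of $\fg^{(2)}$ are $W$-valued as well.

\emph{Step 1: $W$ lies in every non-zero $\fg$-invariant subspace $W'$.} The bracket of a $W'$-valued field with a field whose Jacobian lies in $\fg$ is $W'$-valued. Taking $v\in W'$ in \eqref{eq:quadratic}, we see that every $Z\in\fg^{(1)}$ is $W'$-valued.

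In particular, $\fg$ acts irreducibly on $W$. Let $\fa=\{P\in\fg:P(V)\subset W\}$, an ideal of $\fg$, and let $\fk=\fa|_W$, an ideal of $\fg|_W$. Elements of $\fg^{(1)}$ and $\fg^{(2)}$ have Jacobian in $\fa$. So they restrict to each leaf, that is, to each translate of $W$, as fields with Jacobian in $\fk$. From now on we use \eqref{eq:quadratic} only for $v\in W$, so that it can be read on each leaf.

\emph{Step 2: $\fk^{(1)}\neq0$.} Otherwise all $Y\in\fg^{(1)}$ and $T\in\fg^{(2)}$ are affine on each leaf. By \eqref{eq:quadratic}, every element of $\fg^{(1)}$ is then constant on each leaf. Hence $[Y,v]=0$. Also $\partial_x\partial_vT=\partial_v\partial_xT=0$ for all $x\in V$, so $[v,T]=0$. Now \eqref{eq:quadratic} gives $\fg^{(1)}=0$, a contradiction. By Lemma \ref{lem:ideal}, $\fk$ is irreducible, and Theorem \ref{thm:classical} applies to it.

\emph{Step 3: splitting $\fa$.} Let $\fn\subset\Hom(V/W,W)$ be the kernel of the restriction $\fa\to\fk$. Given a complement $U$ of $W$, the map $P|_W\mapsto P|_U \bmod\fn$, for $P\in\fa$, is a $1$-cocycle of $\fk$ with values in $\Hom(U,W)/\fn$. This module is a sum of copies of $W$, so it is semisimple and has no invariants. Since $\fk$ is reductive, the cocycle is a coboundary \cite[Theorem 10]{HS}, say of the class of $\ell_0\in\Hom(U,W)$. Replacing $U$ by the graph of $-\ell_0$, we obtain
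\[
\fa=\fk\oplus\fn,
\]
with $\fk$ acting by zero on $U$. In particular $\fk^{(1)}\subset\fg^{(1)}$. The common kernel of the ideal $\fa$ is $\fg$-invariant and does not contain $W$, so it vanishes by Step 1. Thus $\fn$ separates the points of $U$.

\emph{Step 4: case (ii).} By Schur's lemma, the $\fk_0$-module $\fn$ equals $E\otimes_\K W$ for a $\K$-subspace $E\subset\Hom_\R(U,\K)$. By Step 3, $\fd=\fk_0\oplus\fn\subset\fg$ is a Darboux algebra. If $\fk=\gl_\K(W)$, then $\fd=\fa$. Otherwise, \eqref{eq:constant} shows that on each leaf both brackets on the right of \eqref{eq:quadratic} preserve $\Omega$, and hence so does $Z$. Either way $DZ\in\fd$ for all $Z\in\fg^{(1)}$, and $\fg^{(1)}=\fd^{(1)}$.

\emph{Step 5: case (i).} Restricting \eqref{eq:quadratic} to the leaf $W$ and using $\fk^{(2)}=0$, we find that
\begin{equation}\label{eq:onto}
\fk^{(1)}\to\fk^{(1)},\quad Y\mapsto[Y,[Y,v]],\qquad\text{is onto for all } v\in W\setminus\{0\}.
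\end{equation}
We use the restricted roots of $\fs$ (see \cite[Chapter VI]{Knapp}), taken with respect to a maximal split abelian subalgebra that contains the grading element. Choose simple roots of non-negative degree. The highest root has degree one and involves every simple root. So one simple root $\beta$ has degree one, the others have degree zero, and $\fk^{(1)}$ is the sum of the root spaces $\fs_\gamma$ for which $\beta$ has coefficient one in $\gamma$. Each non-zero $Y\in\fs_\beta$ is the raising element of an $\mathfrak{sl}_2$-triple for which $\fs_{-\beta}$ has weight $-2$. Hence
\begin{equation}\label{eq:sl2}
[Y,[Y,v]]\neq0\qquad\text{for all non-zero } Y\in\fs_\beta,\ v\in\fs_{-\beta}.
\end{equation}

Suppose that the real rank of $\fs$ is at least two. Then $\beta+\delta$ is a root for some simple root $\delta\neq\beta$. Take non-zero $v\in\fs_{-\beta}$ and $Z\in\fs_{\beta+\delta}$, and use \eqref{eq:onto} to write $Z=[Y,[Y,v]]$ with $Y=\sum Y_\gamma$. The $\fs_\beta$-component of this equation is $0=[Y_\beta,[Y_\beta,v]]$, so $Y_\beta=0$. The $\fs_{\beta+\delta}$-component involves only pairs of roots with $\gamma+\gamma'=2\beta+\delta$, and one root in such a pair equals $\beta$. So $Z=0$, a contradiction. Therefore the only restricted roots are $\pm\beta$. This means that $\fs\cong\mathfrak{so}(d+1,1)$ with its usual grading, and $\fk=\co_d$, where $d=\dim W$. Since $\fk^{(2)}=0$, we have $d\geq3$.

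It remains to show that $U=0$, for then $\fg=\fa=\co_m$. The commutant of $\co_d$ is $\R\I$, so Schur's lemma and Step 3 give $\fn=\Hom(U,W)$. Suppose that there is a non-zero $\xi\in U^*$, and fix $v\in W\setminus\{0\}$. For any $P\in\fk$, the field $Z(w,u)=\xi(u)Pw$ lies in $\fg^{(1)}$. It vanishes on $W$, so in \eqref{eq:quadratic} we have $Y|_W=0$ by \eqref{eq:sl2}. The quadratic field $Y$ is then affine on each leaf, and $[Y,[Y,v]]$ is constant on each leaf. On a leaf where $\xi=1$, the field $T$ restricts to an element of $\fs$, and comparing linear parts gives $P\in\partial_v\fk^{(1)}$. But $\dim\fk^{(1)}=d<\dim\co_d$, so this cannot hold for all $P$.
\end{proof}

\section{A Flow Box Theorem}\label{sec:flow}

In this section we work with admissible functions on $\C^p\times\R^q$. A real vector field $X$ is \textbf{admissible} if the components of $Xz$ and $Xt$ are admissible. As $Xt$ is real, it is then independent of $z$, and we write
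\[
Xz=a(z,t),\qquad Xt=b(t).
\]
On admissible functions, $X$ acts as $a\cdot\partial_z+b\cdot\partial_t$. We want to solve linear differential equations along $X$ in admissible functions. The difficult case is $b(0)=0$: integration along the real flow need not preserve holomorphy, and there is no flow in complex time because the data are only smooth in $t$.

We begin with the model operator $\cD=\partial_{z_1}+b\cdot\partial_t$, where $b$ has compact support. Let $|z|$ be the maximum norm, with the corresponding operator norm for matrices. Let $\mathcal O_r$ be the space of admissible functions on $\{|z|<r\}\times\R^q$ for which all the norms
\[
\|f\|_{r,k}=\max_{|j|\leq k}\ \sup_{|z|<r,\ t\in\R^q}|\partial_t^jf(z,t)|,\qquad k\geq0,
\]
are finite. We use the same notation for vector- and matrix-valued functions.

\begin{lemma}\label{lem:inverse}
For $2\leq r\leq3$ and $0<\delta<1$, there is a linear map $R:\mathcal O_r\to\mathcal O_{r-\delta}$ such that
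\[
\cD Rf=f,\qquad\|Rf\|_{r-\delta,k}\leq C_k\,\delta^{-1}\|f\|_{r,k}.
\]
Here $C_k$ depends only on $k$ and $b$, and $C_0$ is independent of $b$.
\end{lemma}

\begin{proof}
Let $\theta_s$ be the flow of $b$, let $g(\xi)=e^{-\xi^2}/\xi$, and write $z=(z_1,z')$. Set
\[
Rf(z,t)=\frac1{2\pi i}\oint_{|\xi|=r-\delta/2}\ \int_0^{\pm\infty}g(\xi+s-z_1)\,f(\xi,z',\theta_{-s}t)\,ds\,d\xi,
\]
where $\pm$ is the sign of $\operatorname{Re}\xi$. This choice of sign ensures that $|\xi+s|\geq|\xi|$. Hence $|g(\xi+s-z_1)|\leq C\delta^{-1}e^{-s^2/2}$ for $|z_1|<r-\delta$. By Gronwall's inequality, the derivatives of $\theta_s$ of each fixed positive order grow at most exponentially in $|s|$, uniformly in $t$. This proves the estimates and allows differentiation under the integral sign. On the integrand, $\cD$ acts as $-\partial_s$. So $\cD Rf=\frac1{2\pi i}\oint g(\xi-z_1)f(\xi,z',t)\,d\xi=f$.
\end{proof}

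\begin{lemma}\label{lem:flowbox}
Let $X$ be an admissible vector field near $0$ with $a(0)\neq0$. Then there is an admissible $\C^p$-valued germ $\zeta$ such that $\zeta(0)=0$, the matrix $D_z\zeta(0)$ is invertible, and $X\zeta=\mathbf e:=(1,0,\dots,0)$.
\end{lemma}

\begin{proof}
A linear change of $z$ gives $a(0)=\mathbf e$. It suffices to treat $X(\lambda\,\cdot)$ for some small $\lambda>0$, since a solution $\zeta$ for this field gives the solution $\lambda\zeta(\cdot/\lambda)$ for $X$. After rescaling, we multiply $a-\mathbf e$ and $b$ by a cut-off function of $t$. So we may assume that $b$ has compact support, that $a\in\mathcal O_5$, and that $\|a-\mathbf e\|_{5,0}$ is as small as we wish. We will find a solution of
\begin{equation}\label{eq:conjugacy}
\cD\Psi=a(\Psi,t),\qquad\|\Psi-z\|_{2,0}+\|D_z\Psi-\I\|_{2,0}\leq\tfrac12.
\end{equation}
This is enough. Indeed, $\Psi(\cdot,0)$ then has a zero $z_0$ by the contraction principle. Near $(z_0,0)$, the map $(z,t)\mapsto(\Psi(z,t),t)$ is a diffeomorphism that carries the field with components $(\mathbf e,b)$ to $X$. Its inverse, translated by $-z_0$, provides $\zeta$.

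Let $r_n=2+2^{-n}$ and $\delta_n=2^{-n-2}$, so that $r_{n+1}=r_n-2\delta_n$. Starting from $\Psi_0=z$, define
\begin{gather*}
\rho_n=a(\Psi_n,t)-\cD\Psi_n,\qquad J_n=D_z\Psi_n,\\
y_n=R(J_n^{-1}\rho_n),\qquad\eta_n=J_ny_n,\qquad\Psi_{n+1}=\Psi_n+\eta_n,
\end{gather*}
where $R$ is given by Lemma \ref{lem:inverse} for $(r_n,\delta_n)$. Differentiating the definition of $\rho_n$ gives $\cD J_n=D_za(\Psi_n,t)J_n-D_z\rho_n$. Hence $\cD\eta_n=D_za(\Psi_n,t)\eta_n-(D_z\rho_n)y_n+\rho_n$, and
\begin{equation}\label{eq:error}
\rho_{n+1}=\int_0^1(1-s)\,D_z^2a(\Psi_n+s\eta_n,t)(\eta_n,\eta_n)\,ds+(D_z\rho_n)\,y_n.
\end{equation}
Put $\varepsilon_{n,k}=\|\rho_n\|_{r_n,k}$ and $\mu_{n,k}=\|\Psi_n-z\|_{r_n,k}+\|J_n-\I\|_{r_n,k}$.

We first take $k=0$. By Lemma \ref{lem:inverse} and the Cauchy estimates,
\[
\mu_{n+1,0}\leq\mu_{n,0}+C4^n\varepsilon_{n,0},\qquad\varepsilon_{n+1,0}\leq C4^n\varepsilon_{n,0}^2,
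\]
with $C$ depending only on $p$. The first inequality holds if $\mu_{n,0}\leq\frac12$. The second holds if also $\mu_{n+1,0}\leq\frac12$, since then $|\Psi_n+s\eta_n|<4$. In terms of $x_n=C4^{n+1}\varepsilon_{n,0}$, the second inequality reads $x_{n+1}\leq x_n^2$. We have $\mu_{0,0}=0$, and we may assume $x_0\leq\frac12$. By induction, the iteration is well defined, with $x_n\leq2^{-2^n}$ and $\mu_{n,0}\leq\frac12$ for all $n$.

For higher $k$ no further smallness is needed. Call a sequence \emph{negligible} if it is $O(\Lambda^{-n})$ for every $\Lambda>1$, and let $\nu_n$ denote a negligible sequence that may change from line to line. We claim that, for each $k$, the sequence $\mu_{n,k}$ is bounded and $\varepsilon_{n,k}$ is negligible. Assume this for $k-1$. In the norms of order $k-1$, the sequences $J_n^{\pm1}$ are then bounded, while $y_n$, $\eta_n$ and $D_z\rho_n$ are negligible on the radius $r_n-\delta_n$. When a product or a composition is differentiated $k$ times in $t$, each resulting term has at most one factor that carries $k$ derivatives of the iterates. It follows that $\|J_n^{-1}\|_{r_n,k}\leq C_k(1+\mu_{n,k})$, and that the $\|\cdot\|_{r_{n+1},k}$-norms of $y_n$, $\eta_n$, $D_z\eta_n$ and $D_z\rho_n$ are at most
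\begin{equation}\label{eq:increment}
C_k4^n\varepsilon_{n,k}+\nu_n(1+\mu_{n,k}).
\end{equation}
Each summand in \eqref{eq:error} has two factors that are negligible in order $k-1$, and at least one of them receives fewer than $k$ derivatives. Therefore, after enlarging $C_k$,
\[
\mu_{n+1,k}\leq\mu_{n,k}+C_k4^n\varepsilon_{n,k}+\nu_n(1+\mu_{n,k}),\qquad
\varepsilon_{n+1,k}\leq\nu_n(1+\mu_{n,k}+\varepsilon_{n,k}).
\]
So $w_n=1+\mu_{n,k}+C_k4^n\varepsilon_{n,k}$ satisfies $w_{n+1}\leq(1+\nu_n)w_n$ and is bounded. Then $\varepsilon_{n+1,k}\leq\nu_nw_n$ is negligible, which proves the claim.

By \eqref{eq:increment}, the series $\sum\eta_n$ converges in every norm $\|\cdot\|_{2,k}$. The limit $\Psi$ of the $\Psi_n$ is thus admissible, and it solves \eqref{eq:conjugacy}.
\end{proof}

\begin{proposition}\label{prop:solve}
Let $X$ be an admissible vector field with $X(0)\neq0$. For every $N\times N$ matrix $c$ and every $N$-vector $f$ of admissible germs at $0$, the equation $Xy+cy=f$ has an admissible solution $y$ near $0$.
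\end{proposition}

\begin{proof}
Suppose first that $b(0)\neq0$, as is always the case for $\K=\R$. Choose a hyperplane $H\subset\R^q$ transverse to $b(0)$, and integrate along $X$ with $y=0$ on $\C^p\times H$. The $t$-component of the flow is independent of $z$, while its $z$-component and $y$ depend holomorphically on the initial value of $z$. Hence $y$ is admissible.

Now let $b(0)=0$, so that $a(0)\neq0$. Extend $X$ to an admissible field $\widetilde X$ on $\C^p\times\C^N\times\R^q$, with coordinates $(z,y,t)$, by $\widetilde Xy=f-cy$. Lemma \ref{lem:flowbox} gives admissible first integrals $\zeta_2,\dots,\zeta_{p+N}$ of $\widetilde X$ that vanish at $0$. Since $b(0)=0$, the common kernel of their differentials in $(z,y)$ at $0$ is the complex line through $(a(0),f(0))$. This line meets $0\times\C^N$ trivially. So $N$ of these integrals form a map $\Phi$ with $D_y\Phi(0)$ invertible, and the equation $\Phi=0$ defines an admissible function $y(z,t)$. Differentiating $\Phi(z,y(z,t),t)=0$ along $X$ and subtracting $\widetilde X\Phi=0$, we get $D_y\Phi\cdot(Xy+cy-f)=0$.
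\end{proof}

\section{Integrability and Homogeneous Integrability}\label{sec:main}

The last ingredient is a Darboux theorem for the algebras of Definition \ref{def:darboux}.

\begin{proposition}\label{prop:moser}
Suppose that $\fg^{(1)}=\fd^{(1)}$ for a Darboux algebra $\fd$, and let $B$ normalize $\fg$. Let $X$ be a germ with $v=X(0)\neq0$ and $DX\in B+\fg$. Then, for every $P\in DX(0)+\fd$, some germ of $G$-map at $0$ carries $X$ to an affine field with linear part $P$.
\end{proposition}

\begin{proof}
Write $X=v+Px+K$. At every point, the second derivative of $X$ lies in $\fg^{(1)}=\fd^{(1)}$. Since $DK(0)\in\fd$ and $K(0)=0$, it follows that $DK\in\fd$ and that $K$ is $W$-valued.

By Lemma \ref{lem:darboux}, $P$ normalizes $\fd$. Hence $P$ preserves $W=\fd V$, and $P|_W\in\fk_0+\K\I$. Moreover, $F\circ P\subset F$. Indeed, $F$ is spanned by the forms $\xi Q$ with $\xi\in\Hom_\K(W,\K)$ and $Q\in\fd$, and $\xi QP=(\xi P)Q+\xi[Q,P]$.

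Introduce two real parameters $s,\tau$, and count them among the variables $t$. Put
\[
K_s(x)=K(sx)/s,\qquad\widehat X=v+sPx+\tau K_s(x).
\]
The field $K_s$ is smooth also at $s=0$, and $DK_s\in\fd$. By the previous paragraph, $\widehat X$ is an admissible vector field on $V\times\R^2$ whose flow maps leaves to leaves, and $\widehat X(0)\neq0$. We claim that near the origin there is a $W$-valued field $Y(x,s,\tau)$ with
\begin{equation}\label{eq:homological}
[\widehat X,Y]=K_s,\qquad D_xY\in\fd.
\end{equation}
If $\fk_0=\gl_\K(W)$, the equation is $\widehat X(Y)-(D\widehat X|_W)Y=K_s$, and Proposition \ref{prop:solve} applies directly. Otherwise, write $i_{K_s}\Omega=d_W\kappa$ as in \eqref{eq:potential}. On $\K$-multilinear forms along the leaves with admissible coefficients, $\cL_{\widehat X}$ commutes with $d_W$. In components it equals $\widehat X$ plus an admissible matrix. Also $\cL_{\widehat X}\Omega=s\lambda\Omega$ for a constant $\lambda\in\K$. Use Proposition \ref{prop:solve} to solve $(\cL_{\widehat X}-s\lambda)\eta=\kappa$, and define $Y$ by $i_Y\Omega=d_W\eta$. Then
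\[
i_{[\widehat X,Y]}\Omega=(\cL_{\widehat X}-s\lambda)\,d_W\eta=d_W\kappa=i_{K_s}\Omega,
\]
which proves \eqref{eq:homological}.

By \eqref{eq:homological}, the field $\partial_\tau+Y$ commutes with $\widehat X$. Fix a small $s>0$, and follow its flow from $\tau=s$ to $\tau=0$. This gives a $G$-map $\varphi$, defined near $0\in V$, that carries $v+sPx+K(sx)=X(sx)$ to $v+sPx$. The $G$-map $x\mapsto s\varphi(x/s)$ then carries $X$ to $v+Px$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G\subset\GL_m(\R)$ be a Lie subgroup with Lie algebra $\fg$. The following conditions are equivalent:
\begin{enumerate}
\item every integrable homogeneous $G$-structure, of any degree, is homogeneous integrable,
\item every integrable homogeneous $G$-structure of trivial degree is homogeneous integrable,
\item either $\partial_v\fg^{(2)}=\fg^{(1)}$ for all $v\neq0$, or $m\geq4$ is even and $\fg$ is conjugate to $\co_m$,
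\item one of the following holds:
\begin{enumerate}
\item[(a)] $\fg^{(1)}=0$,
\item[(b)] $\fg^{(1)}=\fd^{(1)}$ for a Darboux algebra $\fd$,
\item[(c)] $m\geq4$ is even and $\fg$ is conjugate to $\co_m$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:reduction} throughout. Let us first examine the case $\fg=\co_m$ with $m\geq3$. This algebra is its own normalizer, so in every degree the germs $X$ to be considered are the conformal vector fields with $X(0)\neq0$. By Liouville's theorem, conformal vector fields and conformal maps extend to the sphere $S^m=V\cup\{\infty\}$. A conformal field is affine exactly when it vanishes at $\infty$. So a $G$-affine germ has a zero on $S^m$. Conversely, a zero of $X$ is distinct from $0$, and can be sent to $\infty$ by a M\"obius transformation $\varphi$ with $\varphi(0)=0$ and $D\varphi(0)=\I$, which is a $G$-map near $0$. Thus $X$ is $G$-affine if and only if it has a zero on $S^m$. For even $m$ it always has one. For odd $m$ the Hopf vector field has none. Hence (1) holds for even $m$, and (2) fails for odd $m$.

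We now show that (4) implies (1). Case (c) has just been treated, and case (b) is Proposition \ref{prop:moser}. In case (a), the condition $DX\in B+\fg$ puts the second derivative of $X$ in $\fg^{(1)}=0$, so $X$ is already affine.

Clearly (1) implies (2). Assume (2), and let $v\neq0$ and $Z\in\fg^{(1)}$. There is a normalized $G$-map $\varphi$ such that $\varphi_*(v-Z)$ is affine. The quadratic term $Y$ of $\varphi$ lies in $\fg^{(1)}$. Write $\varphi=\psi\circ\theta$, where $\theta$ is the time-one flow of $Y$. Then $\psi$ is a $G$-map of the form $x+T(x)+O(|x|^4)$ with $T$ cubic. Since $\log D\psi=DT+O(|x|^3)$ takes values in $\fg$, we have $T\in\fg^{(2)}$. On Taylor series $\theta_*=\exp(-\operatorname{ad}Y)$, so the quadratic term of $\varphi_*(v-Z)$ is
\[
-Z+\tfrac12[Y,[Y,v]]+[v,T].
\]
It vanishes, which gives \eqref{eq:quadratic} with $Y/\sqrt2$ in place of $Y$. Proposition \ref{prop:algebra} now yields (4), as $\co_m$ with $m\geq3$ odd was excluded above.

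Finally, (4) implies (3) by Lemma \ref{lem:darboux}. Conversely, \eqref{eq:criterion} gives \eqref{eq:quadratic} with $Y=0$. It fails for $\co_m$ with $m\geq3$, where $\fg^{(2)}=0\neq\fg^{(1)}$. So by Proposition \ref{prop:algebra} it implies (a) or (b), and (3) implies (4).
\end{proof}

\begin{remark}
The Lie algebras of the symplectic, special linear and general linear groups, real or complex, are themselves Darboux algebras. For these groups we may take $P=B$ in Proposition \ref{prop:moser}. So, for any degree and any prescribed lift $A$, an integrable structure has flat charts with $h_r^*\chi=A(r)\chi+b(r)$ for $r$ near $1$, where $b(r)\in V$. This contains the equivalence of the two notions of integrability in \cite[Theorems 5.2, 6.1 and 6.4]{TVY}. For the symplectic group and diagonal $B$, compare \cite{GG}.
\end{remark}

\begin{remark}
Case (a) includes all compact groups and all subgroups of $\mathrm O(p,q)$. Case (b) includes the structure groups of Riemannian foliations of positive dimension, for which $\fd=\Hom(V,W)$. On the other hand, the conditions fail for the full stabilizer of a proper non-zero subspace $W'$, which is the structure group of a foliation. Indeed, for $v\in W'$ the elements of $\partial_v\fg^{(2)}$ are $W'$-valued, while those of $\fg^{(1)}$ need not be.
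\end{remark}

\section{Examples and the Role of the Degree}\label{sec:examples}

\subsection{The orthogonal group}

Let $G=\mathrm O_m$, and consider the degree with lift $A(r)=|r|^{1/2}\I$. A structure $S$ of this degree is a Riemannian metric $\widetilde g$ on $\Lt$ with $h_r^*\widetilde g=|r|\widetilde g$. In \cite[Section 6.3]{TVY} it is encoded by the function $u=\widetilde g(\cE,\cE)$ together with a metric $g$ and a $1$-form $\eta$ on $M$. Their construction amounts to the formula
\begin{equation}\label{eq:metric}
\widetilde g=u\left((d\log u-\eta)^2+g\right).
\end{equation}
They express integrability as a system of nonlinear equations for $(g,\eta)$, and prove that it implies homogeneous integrability when $\eta=0$. We can remove this hypothesis and write down all local solutions. For $N\in\mathfrak{so}_m$, put $P_N=\frac12\I+N$, and equip the ellipsoid $Q_N=\{x\in\R^m:\langle P_Nx,P_Nx\rangle=1\}$ with
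\[
\eta_N=-\langle P_Nx,dx\rangle,\qquad g_N=\langle dx,dx\rangle-\eta_N^2.
\]

\begin{proposition}
The following conditions are equivalent:
\begin{enumerate}
\item $S$ is homogeneous integrable,
\item $S$ is integrable,
\item near each point, $(M,g,\eta)$ is isomorphic to an open subset of some $(Q_N,g_N,\eta_N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mathfrak{so}_m^{(1)}=0$, conditions (1) and (2) are equivalent. Assume that they hold. In a flat chart, $\cE$ is affine with linear part $P_N$ for some $N$. This matrix is invertible, so after a translation $\cE=P_Nx$. The hypersurface $u=1$, which is locally diffeomorphic to $M$, is then an open subset of $Q_N$. On it, \eqref{eq:metric} gives $i_\cE\widetilde g=-\eta$ and $\widetilde g=\eta^2+g$, which proves (3). Conversely, the flow of $P_Nx$ identifies $Q_N\times\R_{>0}$ with $\R^m\setminus\{0\}$. By the same computation, it identifies the metric \eqref{eq:metric} built from $(g_N,\eta_N)$ with the Euclidean metric. So (3) implies (2).
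\end{proof}

\subsection{Completely reducible groups}

When the conditions of Theorem \ref{thm:main} fail, the implication could still hold in some non-trivial degree. For completely reducible groups this does not happen.

\begin{theorem}\label{thm:reductive}
Suppose that $\fg$ acts completely reducibly on $V$, and let $\alpha$ be any degree. The following conditions are equivalent:
\begin{enumerate}
\item every integrable $\alpha$-homogeneous $G$-structure is homogeneous integrable,
\item $\fg^{(1)}=0$, or $\fg$ is one of the irreducible algebras of Theorem \ref{thm:classical}(ii), or $m\geq4$ is even and $\fg$ is conjugate to $\co_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (2) implies (1) follows from Theorem \ref{thm:main}. Assume (1), and let $\Gamma\in\fg^{(1)}$ be non-zero. Decompose $V$ into irreducible summands $V_i$. As $\Gamma(V_i,V_j)=0$ for $i\neq j$, there is a summand $W$ on which $\Gamma$ does not vanish. Let $U$ be the sum of the others, and let $\fk\subset\fg$ be the ideal of elements that vanish on $U$. Then $\Gamma|_W\in\fk^{(1)}$, so $\fk$ acts irreducibly on $W$ by Lemma \ref{lem:ideal}.

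Let $B$ be a generator of $\alpha$. Only its class modulo $\fg$ matters in Proposition \ref{prop:reduction}. The $\fg$-module $\gl(V)=V^*\otimes V$ is semisimple, so $\fg$ has an invariant complement in its normalizer, and this complement commutes with $\fg$. We may therefore assume that $B$ commutes with $\fg$. It then preserves $W=\fk V$ and the common kernel $U$ of $\fk$.

Suppose that $U=0$, so that $\fg=\fk$. In case (ii) of Theorem \ref{thm:classical} there is nothing to prove. In case (i) we have $B\in\fg$, so (1) holds in trivial degree as well. Since $\fg^{(2)}=0\neq\fg^{(1)}$, Theorem \ref{thm:main} shows that $\fg$ is conjugate to $\co_m$ with $m\geq4$ even.

Suppose now that $U\neq0$. We choose a semisimple $P\in B|_W+\fk$ and a non-zero $Z\in\fk^{(1)}$ with $[Pw,Z]=0$. If $B|_W\in\fk$, we take $P=0$ and any $Z\neq0$. Otherwise we are in case (ii), with $\fk_0$ special linear or symplectic and $B|_W=\lambda\I$ for some $\lambda\in\K$. In linear coordinates, with $\Omega=dw_1\wedge dw_2+dw_3\wedge dw_4+\cdots$ in the symplectic case, we take
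\[
P=\operatorname{diag}(4\lambda/3,\,2\lambda/3,\,\lambda,\dots,\lambda),\qquad Z(w)=(w_2^2,0,\dots,0).
\]
For $v\in U\setminus\{0\}$, the field $X(w,u)=(Pw+Z(w),\,v+Bu)$ has $X(0)\neq0$ and $DX\in B+\fg$. By (1), some normalized $G$-map makes it affine. This map has a block diagonal Jacobian, so it is a product, and its first factor linearizes $Pw+Z(w)$. Thus $Z$ lies in the image of the operator $[Pw,\cdot\,]$ on quadratic fields. This is impossible, because the operator is semisimple and annihilates $Z$.
\end{proof}

In particular, there are counterexamples in every degree for conformal structures of indefinite signature in dimension at least three, and for Riemannian conformal structures in odd dimension at least three.

\subsection{A unipotent group}

We conclude by showing that complete reducibility cannot be omitted in Theorem \ref{thm:reductive}. Let $V=\C^2\oplus\C\cong\R^6$, and let $G$ be the group of maps $(u,w)\mapsto(u,w+\ell(u))$ with $\ell:\C^2\to\C$ real linear. For $\omega\in\R$, let $\alpha_\omega$ be the degree with lift
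\[
A_\omega(r)=\operatorname{diag}\big(|r|^i,\,|r|^{i\omega},\,|r|^{i/2}\big).
\]

\begin{theorem}\label{thm:diophantine}
The following conditions are equivalent:
\begin{enumerate}
\item every integrable $\alpha_\omega$-homogeneous $G$-structure is homogeneous integrable,
\item there are $c,N>0$ such that $|k_1+k_2\omega-\frac12|\geq c\,(1+|k|)^{-N}$ for all $k\in\mathbb Z^2$.
\end{enumerate}
The set of $\omega$ satisfying these conditions has full measure and is meagre.
\end{theorem}

\begin{proof}
The germs in Proposition \ref{prop:reduction} are those of the form $X=(\xi(u),\frac i2w+f(u))$ with $X(0)\neq0$, where $\xi(u)=\xi(0)+(iu_1,i\omega u_2)$ and $f$ is smooth. Up to translations, the $G$-maps are $(u,w)\mapsto(u,w+\phi(u))$ with $\phi$ smooth. So $X$ is $G$-affine exactly when
\begin{equation}\label{eq:small}
f+(\xi-\tfrac i2)\phi
\end{equation}
is affine for some germ $\phi$, where $\xi$ acts as a derivation. If $\xi(0)\neq0$, we can make \eqref{eq:small} vanish by integrating along $\xi$. So let $\xi(0)=0$. We expand functions in Fourier series in $\vartheta=(\arg u_1,\arg u_2)$. On the $k$-th component, $\xi-\frac i2$ acts as multiplication by $id_k$, where $d_k=k_1+k_2\omega-\frac12$.

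Assume (2). We may suppose that $f$ has compact support. Its components $f_k$ are obtained by averaging over the torus action, and their $C^l$-norms decrease faster than any power of $|k|$, for every $l$. Hence $\phi=-\sum f_k/(id_k)$ is smooth, and it makes \eqref{eq:small} vanish.

Assume that (2) fails, and put $\rho=\exp(-|u_1|^{-2}-|u_2|^{-2})$. The product of $\rho$ with a smooth function of $\vartheta$ extends smoothly to $\C^2$. If $d_k=0$ for some $k$, take $f=1+\rho e^{ik\cdot\vartheta}$. For every $\phi$, the $k$-th component of \eqref{eq:small} is $\rho e^{ik\cdot\vartheta}$, so \eqref{eq:small} is not affine. If no $d_k$ vanishes, there are distinct non-zero $k^1,k^2,\ldots\in\mathbb Z^2$ with $|d_{k^j}|\leq(1+|k^j|)^{-j}$. Take the smooth function $f=1+\rho\sum_jd_{k^j}e^{ik^j\cdot\vartheta}$. An affine function has only finitely many non-zero components. So, if \eqref{eq:small} were affine, infinitely many Fourier coefficients of $\phi$ on a small torus would have modulus $\rho>0$, contradicting the Riemann--Lebesgue lemma. In both cases (1) fails.

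Condition (2) holds for almost every $\omega$ by the Borel--Cantelli lemma. It defines a countable union of closed sets, and it fails on the dense set of fractions with odd numerator and even denominator. This union is therefore meagre.
\end{proof}

\end{document}
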